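\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[a4paper,width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}[1]{\mathbf 1\{#1\}}

\begin{document}

\title[Poisson soups of infinite connected sets]{On the internal distance in Poisson soups of infinite connected sets}
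\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the union of an arbitrary translation invariant Poisson cloud of infinite connected subgraphs of $\Z^d$, $d\ge2$. If the covariance between sites at distance $r$ is $o(1/\log r)$, then at every positive intensity the internal distance obeys a shape theorem and the random walk satisfies a quenched invariance principle. The shape theorem can fail when the covariance is $O(1/\log r)$. The results apply in particular to branching interlacements in all dimensions $d\ge5$.
\end{abstract}

\maketitle

\section{Introduction and the results}
\label{s_intro}

This paper is concerned with the large-scale geometry of the graph covered by a Poisson cloud of infinite connected sets. The standard example is the random interlacement of Sznitman~\cite{Szn10}, where the sets are ranges of simple random walks. However small its intensity, the interlacement resembles $\Z^d$ when seen from far away: its internal (or chemical) distance is asymptotically a norm~\cite{CP12}, it is transient~\cite{RS11}, and the random walk on it scales to Brownian motion~\cite{PRS16}. These results rest on estimates specific to random walks, and one would like to know for which other clouds they hold. To our knowledge this was open even for the closest relative of the model, the branching interlacement. We give a criterion that involves only the two-point function, and we show that its rate of decay is optimal.

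Let $d\ge2$, write $|\cdot|$ for the $\ell_\infty$-norm, and put $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$ and $B(r)=B(0,r)$. An \emph{animal} is an infinite connected subgraph of $\Z^d$. We denote by $\A_x$ and $\A_e$ the sets of animals containing the vertex $x$ and the edge $e$. Throughout, $\nu$ is a translation invariant measure on animals such that
\begin{equation}
\label{e_standing}
\nu(\A_0)=1,\qquad \kappa:=\min_e\nu(\A_e)>0 .
\end{equation}
Beyond finiteness, the first condition is only a normalisation. The \emph{soup} $\I^u$ at level $u>0$ is the union of the animals of a Poisson point process with intensity $u\nu$. Since
\begin{equation}
\label{e_cov}
\operatorname{Cov}\big(\1{0\in\I^u},\1{x\in\I^u}\big)=\ee^{-2u}\big(\ee^{u\nu(\A_0\cap\A_x)}-1\big),
\end{equation}
the decay of the covariance is measured by
\[
g(r)=\sup_{|x|\ge r}\nu(\A_0\cap\A_x).
\]
Our only further assumption is
\begin{equation}
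\label{e_decay}
\lim_{r\to\infty}g(r)\log r=0 .
\end{equation}

For $x\in\Z^d$ let $[x]$ be the vertex of $\I^u$ closest to $x$, with ties broken lexicographically. The internal distance $\rho_u(x,y)$ is the graph distance in $\I^u$ between $[x]$ and $[y]$. Our main result is the following shape theorem.

\begin{theorem}
\label{t_shape}
Assume \eqref{e_decay} and let $u>0$. Then $\I^u$ is a.s.\ connected, and there is a deterministic norm $\mu_u$ on $\R^d$ such that
\[
\lim_{|x|\to\infty}\frac{\rho_u(0,x)}{\mu_u(x)}=1\qquad\text{a.s.}
\]
In particular, if $D_u$ is the unit ball of $\mu_u$, then a.s., for every $\eps>0$ and all large~$n$,
\[
(1-\eps)nD_u\cap\I^u\subset\{x\in\I^u:\rho_u(0,x)\le n\}\subset(1+\eps)nD_u .
\]
\end{theorem}

The rate in \eqref{e_decay} cannot be improved.

\begin{theorem}
\label{t_optimal}
For every $d\ge2$ there is a measure $\nu$ satisfying \eqref{e_standing} and $g(r)=O(1/\log r)$ such that, for every $u<1/12$, the ratio $\rho_u(0,n\mathbf e_d)/n$ tends to infinity in probability along a subsequence. Here $\mathbf e_d$ is the last coordinate vector.
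\end{theorem}

Everything in the positive direction is derived from a local uniqueness estimate. Let $U(x,n)$ be the event that $\I^u$ meets $B(x,n)$ and that any two of its vertices in $B(x,n)$ are joined by a path of $\I^u$ inside $B(x,2n)$.

\begin{theorem}
\label{t_unique}
Assume that $g(r)\to0$ and let $u>0$. There are $c,C\in(0,\infty)$ such that, for all $n\ge1$,
\[
\IP[U(0,n)^c]\le Cn^d\exp\Big(-c\min\Big\{n^{1/4},\frac1{g(\sqrt n)}\Big\}\Big).
\]
\end{theorem}

When the covariance decays polynomially, we also obtain a large deviation bound of the kind that Antal and Pisztora~\cite{AP96} proved for Bernoulli percolation, with a stretched exponential in place of their exponential.

\begin{theorem}
\label{t_ld}
Assume that $g(r)=O(r^{-a})$ for some $a>0$. For all $u,\eps>0$ there are $C,\delta\in(0,\infty)$ such that, for all $n\ge 1$,
\[
\IP\big[\rho_u(x,y)>\mu_u(y-x)+\eps n\text{ for some }x,y\in B(n)\big]\le C\ee^{-n^\delta}.
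\]
\end{theorem}

Next, let $(X_t)_{t\ge0}$ be the continuous-time random walk that starts at the origin and crosses each edge of $\I^u$ at rate one.

\begin{theorem}
\label{t_walk}
Assume \eqref{e_decay} and let $u>0$. For almost every realisation of $\I^u$ containing the origin, $(n^{-1}X_{n^2t})_{t\ge0}$ converges in law to a Brownian motion with a deterministic, non-degenerate covariance matrix. If $d\ge3$, then $\I^u$ is a.s.\ transient.
\end{theorem}

\begin{remark}
One may also consider the subgraph of $\Z^d$ induced by the vertices of $\I^u$. It has the same vertices and more edges, so it inherits Theorem~\ref{t_unique}. The other four theorems hold for it with the same proofs.
\end{remark}

Branching interlacements, constructed in general by Zhu~\cite{Zhu18}, are the soups of random walks indexed by infinite critical trees. They describe the local picture left by a branching random walk on a large torus.

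\begin{corollary}
\label{c_branching}
Let $d\ge5$. The conclusions of Theorems~\ref{t_shape}, \ref{t_unique}, \ref{t_ld} and~\ref{t_walk} hold at every level $u>0$ for the branching interlacement with simple random walk steps and any critical offspring law of finite positive variance.
\end{corollary}

For this model it was known how many trees are needed to connect given points~\cite{PZ16,Van26}, and that the vacant set has a non-trivial phase transition~\cite{Sch25}. We are not aware of earlier results on its internal distance or on the random walk on it.

For random interlacements, the shape theorem and a large deviation bound are due to \v Cern\'y and Popov~\cite{CP12}, and local uniqueness estimates much sharper than ours are available~\cite{Pre23}. A shape theorem for Poisson cylinders was proved in~\cite{HLP19}, using the geometry of lines. The general theory developed in~\cite{DRS14,PRS16,AS19} covers many correlated models, but it takes two things as input: a local uniqueness estimate, and a decoupling inequality for monotone events. For soups of infinite animals we prove the first and dispense with the second. Soups of finite animals (the Poisson zoos of~\cite{RR22}) are not treated here.

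The main difficulty is that we know nothing about the shape of an animal, and therefore cannot say how likely two given animals are to meet. We show instead that the clusters of a part of the soup merge as the remaining animals are added. This strategy is that of Benjamini and Tassion~\cite{BT17}, who add independent edges to a graph in which every vertex lies in an infinite cluster. The use of independent groups of trajectories to build connections goes back, for interlacements, to~\cite{RS11,CP12}. In our setting the added objects are strongly correlated, and the clusters are separated by empty regions, so that a merger may need two new animals. A similar two-step obstacle occurs in the random sampling of vertices of a highly connected graph, where the sharp logarithmic threshold was found in~\cite{CGGHK17}. We overcome it by a local switching argument, Lemma~\ref{l_touch}.

Section~\ref{s_prelim} fixes the notation and discusses examples, and Section~\ref{s_hitting} contains two simple hitting estimates. Theorem~\ref{t_unique} is proved in Section~\ref{s_merging}, which is the core of the paper. Theorems~\ref{t_shape}, \ref{t_ld} and~\ref{t_walk} are deduced from it in Sections~\ref{s_shape}--\ref{s_walk}. The example of Theorem~\ref{t_optimal} is constructed in Section~\ref{s_example}.

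\section{Preliminaries}
\label{s_prelim}

The letters $c,C,c_1,\dots$ denote positive finite constants, which may depend on $d$, $\nu$ and $u$. Unnumbered constants may change from line to line. We allow the centre and the radius of a box to be real. For a function $f$ and an edge $e=\{x,y\}$ we write $|\nabla f(e)|=|f(x)-f(y)|$. For $K\subset\Z^d$ we put $\A_K=\bigcup_{x\in K}\A_x$, so that
\begin{equation}
\label{e_void}
\IP[\I^u\cap K=\emptyset]=\ee^{-u\nu(\A_K)}.
\end{equation}
All the soups are constructed from a single Poisson process of labelled animals with intensity $\nu\otimes du$, by letting $\I^u$ be the union of the animals with label at most $u$.

We need two standard identities, see \cite[Chapters 4 and 19]{LP17}. Let $\lambda$ be a finite measure, $\eta_t$ a Poisson process with intensity $t\lambda$, and $F$ a bounded function. Write $\eta+A$ for the configuration $\eta$ with the point $A$ added. Then
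\begin{equation}
\label{e_russo}
\frac{d}{dt}\IE F(\eta_t)=\int\IE\big[F(\eta_t+A)-F(\eta_t)\big]\,\lambda(dA),
\end{equation}
and, for every measurable set $\cR$, by the Mecke formula,
\begin{equation}
\label{e_mecke}
\IE\big[F(\eta_t)\1{\eta_t(\cR)=1}\big]=t\int_{\cR}\IE\big[F(\eta_t+A)\1{\eta_t(\cR)=0}\big]\,\lambda(dA).
\end{equation}

If $g(r)\to0$, then $\nu(\A_K\cap\A_{K+x})\to0$ as $|x|\to\infty$ for every finite $K$. Hence $\I^u$ is mixing, and in particular ergodic under each non-zero translation. We use the multidimensional ergodic theorem in the following form. If $(Y_x)$ is an integrable stationary function of $\I^u$, then a.s., for all rational $z\in\R^d$ and $\delta>0$, the average of $Y$ over $B(nz,\delta n)$ tends to $\IE Y_0$. (This follows by inclusion--exclusion from the theorem for dilates of rectangles with a corner at the origin.)

\begin{proof}[Proof of Corollary~\ref{c_branching}]
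Each trajectory of the branching interlacement traces an animal. By the construction in~\cite{Zhu18}, the image of the intensity measure is invariant under all the symmetries of $\Z^d$, and gives $\A_0$ the positive finite mass $\mathrm{BCap}(\{0\})$. So \eqref{e_standing} holds after rescaling $u$. The covariance in \eqref{e_cov} is of order $|x|^{4-d}$, see \cite[Section~1]{Zhu18}. Thus $g(r)=O(r^{4-d})$, and the four theorems apply.
\end{proof}

Other examples are easy to produce. Random interlacements have $g(r)=O(r^{2-d})$. The unit cubes met by a Poisson line process give $g(r)=O(r^{1-d})$. Finally, let $\nu(\cdot)$ be the expected number of trees of the uniform spanning forest of $\Z^d$, $d\ge5$, that belong to a given set. Then $\nu(\A_0\cap\A_x)$ is the probability that $0$ and $x$ lie in the same tree, which is of order $|x|^{4-d}$ by~\cite{BKPS04}.

\section{Estimates on hitting measures}
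\label{s_hitting}

In this section and the next we assume that $g(r)\to0$, we fix $u>0$, and we take $n$ large. Put
\[
s=\lceil\sqrt n\rceil,\qquad
k=\Big\lfloor\frac\kappa8\min\Big\{n^{1/4},\frac1{g(\sqrt n)}\Big\}\Big\rfloor,\qquad r=ks .
\]
Since $\kappa\le1$, we have
\begin{equation}
\label{e_param}
1\le k\le n^{1/4},\qquad r\le n^{3/4},\qquad k\,g(s)\le\kappa/8 .
\end{equation}
It is enough to prove Theorem~\ref{t_unique} with the bound $Cn^d\ee^{-ck}$. The following lemma is the only place in that proof where $g$ is used.

\begin{lemma}
\label{l_separate}
Let $z_1,\dots,z_k$ be vertices at mutual distances at least $s$. Then the sets $\A^{(i)}=\A_{z_i}\setminus\bigcup_{j\ne i}\A_{z_j}$ are disjoint, and $\nu(\A_{z_i}\setminus\A^{(i)})\le\kappa/8$. Moreover, $\nu(\A_Z)\ge k/2$ for every connected set $Z$ of diameter at least $r$.
\end{lemma}

\begin{proof}
The first claim follows from a union bound and \eqref{e_param}. The set $Z$ contains vertices at distances $0,s,\dots,(k-1)s$ from one of its points. Applying the first claim to them gives $\nu(\A_Z)\ge k(1-\kappa/8)$.
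\end{proof}

For $A\in\A_x$, let $A[x]$ be the connected component of $x$ in the restriction of $A$ to $B(x,r)$. Because $A$ is infinite and connected, $A[x]$ has diameter at least $r$. Write $J=\I^{u/2}$, and let $\cH$ be the event that $J$ meets $B(n)$ and
\begin{equation}
\label{e_H}
\nu\big(A\in\A_x:A[x]\cap J=\emptyset\big)\le\kappa/2\qquad\text{for all }x\in B(2n).
\end{equation}

\begin{lemma}
\label{l_base}
For every $x$ we have $\IE\,\nu(A\in\A_x:A[x]\cap J=\emptyset)\le\ee^{-uk/4}$. Furthermore, $\IP[\cH^c]\le Cn^d\ee^{-uk/4}$.
\end{lemma}

\begin{proof}
By \eqref{e_void} and Lemma~\ref{l_separate}, $J$ misses a given connected set of diameter at least $r$ with probability at most $\ee^{-uk/4}$. The first claim follows by Fubini's theorem, and the second by Markov's inequality and a union bound.
\end{proof}

\section{Merging of clusters}
\label{s_merging}

We now prove Theorem~\ref{t_unique}, and begin with an informal account. Suppose that two different clusters of $J$ meet $B(n)$. Both of them cross every sphere surrounding $B(n)$. A new animal through any given edge is likely to hit $J$ nearby, so on each sphere there is a vertex where such an animal has a fair chance to hit the first cluster, and also a fair chance to hit some other cluster. (Intermediate points of this kind are a familiar tool, used for instance in~\cite{DERST26}.) Two new animals through this vertex, one of each kind, produce a merger. Using $k$ well separated spheres, we get $k$ independent opportunities.

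If we asked for two new animals in each of $\log n$ rounds of merging, we would lose powers of $\log n$. To avoid this we show that, even conditionally on the cluster being still unmerged, one of the two animals is often present already. Each cluster then merges at rate of order $k$, and the number of clusters decreases by a factor $\ee^{-ck}$. Clusters near the boundary of $B(2n)$ do not cross enough spheres, so we count the clusters with weights that decrease outwards.

Fix a realisation of $J$ for which $\cH$ occurs, and let $V$ be the set of its vertices in $B(2n)$. For a finite collection $\eta$ of animals, let $G(\eta)$ be the restriction to $B(2n)$ of the union of $J$ and $\eta$. A \emph{cluster} is a connected component of $G(\eta)$ that meets $V$. For a set $S$ meeting $V$, put
\[
m(S)=\max\Big\{n+r,\ \min_{x\in S\cap V}|x|\Big\},\qquad
w(S)=\exp\Big(-\frac{m(S)-n-r}{r}\Big),
\]
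and define
\[
\Phi(\eta)=\sum_{\text{clusters }\cC}w(\cC)-1 .
\]
Since $V$ meets $B(n)$, some cluster has weight one. Thus $0\le\Phi\le|B(2n)|$, and
\begin{equation}
\label{e_one}
\Phi(\eta)<1\quad\Longrightarrow\quad V\cap B(n+r)\text{ lies in a single cluster}.
\end{equation}

We keep track of a cluster only through its innermost vertices in $V$.

\begin{definition}
A non-empty set $S\subset V$ is \emph{admissible} if, with $m=m(S)$,
\[
m\le2n-2r,\qquad S\subset B(m+2r),\qquad V\cap B(m)\not\subset S .
\]
For such a set, $E_S$ denotes the set of all $\eta$ for which some cluster $\cC$ satisfies $\cC\cap V\cap B(m+2r)=S$.
\end{definition}

The cluster in this definition has $m(\cC)=m(S)$. So it has the same weight as $S$, and it determines $S$. Put $\delta_n=|B(2n)|\,\ee^{3-n/r}$.

\begin{lemma}
\label{l_potential}
For every $\eta$ and every animal $A$,
\begin{align}
\Phi(\eta)&\le\delta_n+\sum_Sw(S)\1{\eta\in E_S},\label{e_pot1}\\
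\Phi(\eta)-\Phi(\eta+A)&\ge\frac19\sum_Sw(S)\1{\eta\in E_S,\ \eta+A\notin E_S},\label{e_pot2}
\end{align}
where the sums run over admissible sets.
\end{lemma}

\begin{proof}
The clusters with $m(\cC)>2n-2r$ have total weight at most $\delta_n$. For any other cluster let $S=\cC\cap V\cap B(m(\cC)+2r)$, so that $m(S)=m(\cC)$. Either $S$ is admissible and $\eta\in E_S$, or $\cC$ contains the non-empty set $V\cap B(n)$. The second case occurs for at most one cluster. This gives \eqref{e_pot1}.

Adding $A$ merges the clusters in groups. A group with weights $w_1\ge w_2\ge\cdots$ becomes a cluster of weight $w_1$, and so lowers $\Phi$ by $w_2+w_3+\cdots$. If $\eta\in E_S$ and $\eta+A\notin E_S$, then the cluster of $S$ is merged with another cluster having a vertex in $V\cap B(m(S)+2r)$. The weight of the latter is at least $\ee^{-2}w(S)$. Hence $w_1$ can contribute to the sum in \eqref{e_pot2} only if $w_2\ge\ee^{-2}w_1$. The group therefore contributes at most $(1+\ee^2)(w_2+w_3+\cdots)$, and $1+\ee^2<9$.
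\end{proof}

Let $\eta_t$ be the collection of the animals that meet $B(2n)$ and have labels in $(u/2,u/2+t]$. It is a Poisson process independent of $J$, and $G(\eta_{u/2})$ is the restriction of $\I^u$ to $B(2n)$. We write $P$ and $E$ for probability and expectation given $J$.

\begin{lemma}
\label{l_touch}
There is $c_1>0$, depending only on $u$ and $\kappa$, such that for every admissible $S$ and every $t\in[u/4,u/2]$,
\[
\int P\big[\eta_t\in E_S,\ \eta_t+A\notin E_S\big]\,\nu(dA)\ge c_1k\,P[\eta_t\in E_S].
\]
\end{lemma}

\begin{proof}
We may assume that $E_S$ is not empty. Write $m=m(S)$.

We first check that both $S$ and $V\setminus S$ meet each sphere $\{x:|x|=j\}$ with $m\le j\le m+r$. By the definition of $m$ and by admissibility, each of the two sets has a vertex in $B(m)$. Such a vertex lies on an animal of $J$, which we follow until it first reaches the sphere of radius $m+r$. For any $\eta\in E_S$, the resulting path lies in a single cluster and in $V\cap B(m+r)$. It is thus contained in $S$ if it starts in $S$, and in $V\setminus S$ otherwise.

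For each edge $e$ in $B(m+r)$ choose an endpoint $x_e$, and put
\[
\cR_e=\{A\in\A_e:A[x_e]\cap S\ne\emptyset\},\qquad
\cB_e=\{A\in\A_e:A[x_e]\cap(V\setminus S)\ne\emptyset\}.
\]
For $A\in\A_e$, the piece $A[x_e]$ contains both endpoints of $e$ and lies in $B(m+2r)\subset B(2n)$. Call $e$ \emph{red} if $\nu(\cR_e)\ge\kappa/4$, and \emph{blue} if $\nu(\cB_e)\ge\kappa/4$. By \eqref{e_standing} and \eqref{e_H} we have $\nu(\cR_e\cup\cB_e)\ge\kappa/2$, so every edge has at least one colour. An edge with an endpoint in $S$ is red, and an edge with an endpoint in $V\setminus S$ is blue.

For $1\le i\le k$, the sphere of radius $m+(i-1)s$ is connected, because $d\ge2$. It therefore contains a path from $S$ to $V\setminus S$. The first edge of this path is red and the last is blue. Hence some vertex $z_i$ of the path is an endpoint of a red edge $e_i$ and of a blue edge $e_i'$, possibly the same edge. The vertices $z_i$ are at mutual distances at least $s$. In the notation of Lemma~\ref{l_separate}, put
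\[
\cR_i=\cR_{e_i}\cap\A^{(i)},\qquad\cB_i=\cB_{e_i'}\cap\A^{(i)} .
\]
Both sets have measure at least $\kappa/8$. Note that they depend on $J$ and $S$, but not on~$\eta_t$.

Fix $i$, abbreviate $\eta=\eta_t$, and define
\begin{gather*}
p_0=P[\eta\in E_S,\ \eta(\cR_i)=0],\qquad p_1=P[\eta\in E_S,\ \eta(\cR_i)\ge1],\\
\tau_i=\int_{\A^{(i)}}P[\eta\in E_S,\ \eta+A\notin E_S]\,\nu(dA).
\end{gather*}
If $\eta\in E_S$ contains an animal of $\cR_i$, then $z_i$ belongs to the cluster of $S$. Adding any $A\in\cB_i$ then joins this cluster to a vertex of $(V\setminus S)\cap B(m+2r)$, so that $\eta+A\notin E_S$. Consequently,
\begin{equation}
\label{e_t1}
\tau_i\ge\frac\kappa8\,p_1 .
\end{equation}
If instead $\eta\in E_S$ contains no animal of $\cR_i$, we add one. Either this destroys $E_S$, which is counted by $\tau_i$, or it produces a configuration counted by $p_1$. Precisely, by \eqref{e_mecke},
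\begin{equation}
\label{e_t2}
\begin{split}
p_1&\ge t\int_{\cR_i}P[\eta+A\in E_S,\ \eta(\cR_i)=0]\,\nu(dA)\\
&\ge t\int_{\cR_i}\big(p_0-P[\eta\in E_S,\ \eta+A\notin E_S]\big)\,\nu(dA)
\ge t\Big(\frac\kappa8\,p_0-\tau_i\Big).
\end{split}
\end{equation}
From \eqref{e_t1}, \eqref{e_t2} and $t\ge u/4$ we get
\[
\frac\kappa8\,P[\eta\in E_S]=\frac\kappa8(p_0+p_1)\le2\tau_i+\frac{p_1}t\le\Big(2+\frac{32}{\kappa u}\Big)\tau_i .
\]
The sets $\A^{(i)}$ are disjoint, so the lemma follows by summing over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_unique}]
On $\cH$, let $f(t)=E\,\Phi(\eta_t)$. We apply in turn \eqref{e_russo}, \eqref{e_pot2}, Lemma~\ref{l_touch} and \eqref{e_pot1}. For $t\in[u/4,u/2]$ this gives
\[
-f'(t)\ge\frac{c_1k}9\sum_Sw(S)P[\eta_t\in E_S]\ge\frac{c_1k}9\big(f(t)-\delta_n\big).
\]
By \eqref{e_param} we have $n/r\ge k$. Integrating, we obtain
\[
f(u/2)\le\delta_n+|B(2n)|\,\ee^{-c_1uk/36}\le Cn^d\ee^{-ck}.
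\]
Now use Markov's inequality, \eqref{e_one} and Lemma~\ref{l_base}. Outside an event of probability at most $Cn^d\ee^{-ck}$, the graph $J$ meets $B(n)$ and all its vertices in $B(n+r)$ are joined by paths of $\I^u$ inside $B(2n)$.

Every other vertex $x$ of $\I^u$ in $B(n)$ lies on an animal $A\in\eta_{u/2}$. If the piece $A[x]\subset B(n+r)$ meets $J$, then $x$ is joined to these vertices as well. By Lemma~\ref{l_base}, the expected number of pairs $(x,A)$ for which this fails is at most $\frac u2|B(n)|\,\ee^{-uk/4}$. This completes the proof.
\end{proof}

\section{Proof of the shape theorem}
\label{s_shape}

In Sections~\ref{s_shape}--\ref{s_walk} we assume \eqref{e_decay}, and we drop $u$ from the notation. By Theorem~\ref{t_unique}, $\IP[U(0,n)^c]$ then decays faster than any power of $n$. Let $R_x$ be the least integer $R\ge1$ such that $U(x,n)$ occurs for all $n\ge R$, and put $T_x=|B(2R_x+4)|$. The field $(T_x)$ is stationary and has finite moments of all orders. In particular $\I$ is a.s.\ connected, and by the Borel--Cantelli lemma
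\begin{equation}
\label{e_Tmax}
\max_{x\in B(n)}T_x=o(n)\qquad\text{a.s.}
\end{equation}
If $|x-y|=1$, then $[x]\in B(x,R_x)$ and $[y]\in B(x,R_x+2)$, so these two vertices are joined inside $B(x,2R_x+4)$. Therefore
\begin{equation}
\label{e_T}
|[x]-x|\le T_x,\qquad\rho(x,y)\le T_x\quad\text{whenever }|x-y|=1 .
\end{equation}

The function $h(x)=\IE\rho(0,x)$ is even and subadditive, and by \eqref{e_T} it satisfies $|x|-2\IE T_0\le h(x)\le|x|\,\IE T_0$. Hence $\mu(x)=\lim_jh(jx)/j$ exists for $x\in\Z^d$ and extends to a norm on $\R^d$. By Kingman's subadditive ergodic theorem,
\begin{equation}
\label{e_kingman}
\lim_{j\to\infty}\frac{\rho(0,jx)}j=\mu(x)\qquad\text{a.s., for every }x\in\Z^d .
\end{equation}
As in stationary first-passage percolation~\cite{Boi90}, a moment of order larger than $d$ makes this convergence uniform in the direction.

\begin{lemma}
\label{l_equi}
There is a constant $C$ such that a.s., for every rational $\delta\in(0,1)$ and all large $n$, we have $\rho(x,y)\le C\delta n$ for all $x,y\in B(n)$ with $|x-y|\le\delta n$.
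\end{lemma}

\begin{proof}
Let $p=d+1$. Morrey's inequality, applied to the multilinear interpolation, shows that for any function $f$ on a box $Q$ of radius $L\ge1$,
\[
\max_Qf-\min_Qf\le CL\Big(L^{-d}\sum_{e\subset Q}|\nabla f(e)|^p\Big)^{1/p}.
\]
Any pair $x,y$ as in the statement lies in one of the finitely many boxes $Q=B(nz,2\delta n)$ with $z\in\delta\Z^d$ and $|z|\le2$. Take $f=\rho(x,\cdot)$. By \eqref{e_T}, the sum above is at most $d\sum_{v\in Q}T_v^p$. By the ergodic theorem, this is at most $C(\delta n)^d$ for all large~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_shape}]
Fix an integer $M\ge2$. Given $x$ with $n=|x|$ large, let $z\in B(M)$ be a lattice point nearest to $Mx/n$, and let $j=\lfloor n/M\rfloor$. Then $jz\in B(n)$ and $|x-jz|\le n/M$. By Lemma~\ref{l_equi},
\[
|\rho(0,x)-\mu(x)|\le\max_{z\in B(M)}|\rho(0,jz)-j\mu(z)|+Cn/M .
\]
The maximum is a.s.\ $o(n)$ by \eqref{e_kingman}. Letting $M\to\infty$, we get $\rho(0,x)-\mu(x)=o(|x|)$ a.s. Since $\mu$ is a norm, both assertions of the theorem follow.
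\end{proof}

The function $h$ is Lipschitz, so the same argument also shows that
\begin{equation}
\label{e_mean}
h(x)=\mu(x)+o(|x|).
\end{equation}

\section{Upper deviations of the internal distance}
\label{s_ld}

Here we prove Theorem~\ref{t_ld}. As in \cite[Section~6]{CP12}, we bound the distance by a sum of local variables, which we split into independent families according to the residue of the index. We obtain the independence by discarding the animals that are seen twice within a family.

Choose $\beta\in(0,1/4)$ with $\beta(2+3d)<a(1-\beta)$. For large $n$ put
\[
\ell=\lfloor n^\beta\rfloor,\qquad b=\lfloor\ell^{1/(4d)}\rfloor,\qquad v=|B(4b)|,\qquad K=v\ell,\qquad q=\lceil n^{1-2\beta}\rceil .
\]
Thus $v\le Cn^{\beta/4}$ and $K\le Cn^{5\beta/4}$. Let $\cG$ be the event that $U(z,b)$ and $U(z,2b)$ occur for all $z\in B(n)$. By Theorem~\ref{t_unique}, $\IP[\cG^c]\le C\exp(-n^c)$. On $\cG$, for each $z\in B(n)$, we have $[z]\in B(z,b)$, and any two vertices of $\I$ in $B(z,2b)$ are at internal distance at most $v$. In particular,
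\begin{equation}
\label{e_crude}
\rho(z,z')\le v|z-z'|\qquad\text{on $\cG$, for all }z,z'\in B(n).
\end{equation}

Fix distinct $x,y\in B(n)$; the estimates below are uniform in this choice. Let $N=\lfloor|y-x|/\ell\rfloor\le2n/\ell$. For $0\le j\le N$, let $x_j$ be obtained from $x+j\ell(y-x)/|y-x|$ by rounding each coordinate down. Then $x_j\in B(n)$, $|x_i-x_j|=|i-j|\ell$ and $|y-x_N|\le\ell$.

For $1\le j\le N$, let $D_j$ be the minimum of $K$ and the length of a shortest path in $\I$ from $B(x_{j-1},b)$ to $B(x_j,b)$. By \eqref{e_crude}, on $\cG$ such a path of length at most $K$ exists, and
\[
D_j\le\rho(x_{j-1},x_j)\le D_j+2v .
\]
This has two consequences. First, on $\cG$,
\begin{equation}
\label{e_sum}
\rho(x,y)\le\sum_{j=1}^ND_j+2vN+v\ell\le\sum_{j=1}^ND_j+\frac{\eps n}4 .
\end{equation}
Second, by \eqref{e_mean},
\begin{equation}
\label{e_ED}
\IE D_j\le h(x_j-x_{j-1})+K\,\IP[\cG^c]\le\frac{\ell\,\mu(y-x)}{|y-x|}+o(\ell).
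\end{equation}

The variable $D_j$ depends only on the animals meeting $Q_j=B(x_j,2K)$, and it can only increase when animals are removed. Split $\{1,\dots,N\}$ into its residue classes modulo $q$. Each class has at most $Cn^\beta$ elements. Let $D_j'$ be the value of $D_j$ after removing all the animals that meet $Q_i$ for some other index $i$ in the class of $j$. Then $D_j\le D_j'\le K$. Within a class, the variables $D_j'$ depend on disjoint sets of animals, and are therefore independent. Moreover,
\[
\IP[D_j'\ne D_j]\le Cn^\beta|Q_j|^2g(q\ell-4K)\le Cn^{\beta+5\beta d/2-a(1-\beta)} .
\]
By the choice of $\beta$ this is $o(1/v)$, so $\IE D_j'\le\IE D_j+o(\ell)$. Together with \eqref{e_ED}, this gives
\begin{equation}
\label{e_EDsum}
\sum_{j=1}^N\IE D_j'\le\mu(y-x)+\frac{\eps n}4 .
\end{equation}
By Hoeffding's inequality, the sum of the $D'_j$ over a given class exceeds its mean by more than $\eps n/(2q)$ with probability at most
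\[
\exp\Big(-\frac{c\,\eps^2(n/q)^2}{n^\beta K^2}\Big)\le\exp\big(-c\,\eps^2n^{\beta/2}\big).
\]
If this happens for no class and $\cG$ occurs, then \eqref{e_sum} and \eqref{e_EDsum} show that $\rho(x,y)\le\mu(y-x)+\eps n$. A union bound over the classes and over $x,y$ proves Theorem~\ref{t_ld}. \qed

\section{Random walk on the soup}
\label{s_walk}

To prove Theorem~\ref{t_walk}, we transfer flows and Sobolev inequalities from $\Z^d$ to $\I$ along short paths. For an edge $e=\{x,y\}$ of $\Z^d$, with $x$ its lexicographically smaller endpoint, put $T_e=T_x$. Let $\gamma_e$ be a shortest path in $\I$ from $[x]$ to $[y]$, chosen by a translation covariant rule. By \eqref{e_T}, it has length at most $T_e$ and stays within distance $2T_e$ of $x$. So $\IP[e'\in\gamma_e]$ decays faster than any power of the distance between $e$ and $e'$. By the inequalities of Minkowski and H\"older, the stationary field
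\[
W(e')=\sum_eT_e\1{e'\in\gamma_e}
\]
has finite moments of all orders.

Transience follows at once. For $d\ge3$, take a unit flow $\theta$ of finite energy on $\Z^d$ from $0$ to infinity, and send the amount $\theta(e)$ along $\gamma_e$ for every $e$. This defines a unit flow $\theta'$ on $\I$ from $[0]$ to infinity, and $\theta'(e')^2\le W(e')\sum_{e:e'\in\gamma_e}\theta(e)^2$. Hence
\[
\IE\sum_{e'}\theta'(e')^2\le\sum_e\theta(e)^2\sum_{e'}\IP[e'\in\gamma_e]^{1/2}\,\IE[W(e')^2]^{1/2}<\infty ,
\]
and $\I$ is a.s.\ transient by the flow criterion~\cite{Lyo83}.

For the invariance principle we use the corrector method, with a Moser iteration as in~\cite{ADS15,DNS18} and a two-scale argument as in~\cite{BS20}. Given rational $z\in\R^d$ and $\delta>0$, write $L=\delta n$ and $Q_\lambda=B(nz,\lambda L)$. For a function $f$ on $\I$, put
\[
\|f\|_{p,\lambda}=\Big(L^{-d}\sum_{x\in\I\cap Q_\lambda}|f(x)|^p\Big)^{1/p},\qquad
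\|\nabla f\|=\Big(L^{-d}\sum_{e\in\I,\ e\subset Q_4}|\nabla f(e)|^2\Big)^{1/2}.
\]

\begin{lemma}
\label{l_sobolev}
There are constants $q>2$ and $C$ such that a.s., for all rational $z$ and $\delta$ and all large $n$, the following hold for every function $f$ on $\I$.
\begin{itemize}
\item[(a)] $\inf_{\alpha\in\R}\|f-\alpha\|_{2,3}\le CL\|\nabla f\|$.
\item[(b)] If $f$ vanishes outside $Q_2$, then $\|f\|_{q,2}\le CL\|\nabla f\|$.
\item[(c)] If $f$ is harmonic on $\I\cap Q_2$, then $\max_{\I\cap Q_1}|f|\le C\|f\|_{2,2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $p\in(1,2)$ such that $q=dp/(d-p)>2$. Extend $f$ to $\Z^d$ by $\tilde f(x)=f([x])$. By \eqref{e_Tmax}, for large $n$ we have $\gamma_e\subset Q_4$ for all $e\subset Q_3$. Also $|\nabla\tilde f(e)|^p\le T_e\sum_{e'\in\gamma_e}|\nabla f(e')|^p$. Hence
\[
L^{-d}\sum_{e\subset Q_3}|\nabla\tilde f(e)|^p\le L^{-d}\sum_{e'\in\I,\ e'\subset Q_4}W(e')|\nabla f(e')|^p\le C\|\nabla f\|^p ,
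\]
where the last step uses H\"older's inequality and the ergodic theorem for $W^{2/(2-p)}$. The Sobolev--Poincar\'e inequality for the lattice box $Q_3$ now provides $\alpha\in\R$ with
\[
\Big(L^{-d}\sum_{x\in Q_3}|\tilde f(x)-\alpha|^q\Big)^{1/q}\le CL\|\nabla f\| .
\]
Since $\tilde f=f$ on $\I$, this implies (a). In case (b), $\tilde f$ vanishes on $Q_3\setminus Q_{5/2}$ by \eqref{e_Tmax}. So $|\alpha|\le CL\|\nabla f\|$, and (b) follows.

For (c), let $\lambda_j=1+2^{-j}$, $\alpha_j=(q/2)^j$ and $j_*=\lfloor\log_2L\rfloor-2$. For $0\le j<j_*$, take a function $\zeta$ that equals one on $Q_{\lambda_{j+1}}$, vanishes outside $B(nz,\lambda_jL-1)$, and satisfies $|\nabla\zeta|\le2^{j+2}/L$. The function $\phi=|f|^{\alpha_j}$ is subharmonic on $\I\cap Q_2$. Sum over the edges $\{x,y\}$ of $\I$ the identity
\[
(\zeta_x\phi_x-\zeta_y\phi_y)^2=(\phi_x-\phi_y)(\zeta_x^2\phi_x-\zeta_y^2\phi_y)+\phi_x\phi_y(\zeta_x-\zeta_y)^2 .
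\]
By subharmonicity, the first terms on the right have a non-positive sum. So $L\|\nabla(\zeta\phi)\|\le C2^j\|\phi\|_{2,\lambda_j}$. Applying (b) to $\zeta\phi$, we get
\[
\|f\|_{2\alpha_{j+1},\lambda_{j+1}}\le(C2^j)^{1/\alpha_j}\|f\|_{2\alpha_j,\lambda_j}.
\]
The product of these factors over $j$ converges. Therefore
\[
\max_{\I\cap Q_1}|f|\le L^{d/(2\alpha_{j_*})}\|f\|_{2\alpha_{j_*},\lambda_{j_*}}\le CL^{d/(2\alpha_{j_*})}\|f\|_{2,2}.
\]
As $\alpha_{j_*}$ grows like a positive power of $L$, the prefactor is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_walk}]
It remains to prove the invariance principle. Since $\I$ is stationary, ergodic and connected, the construction in \cite[Section~2.1]{DNS18} applies. On $\{0\in\I\}$ it gives a function $\chi:\I\to\R^d$ with $\chi(0)=0$ and stationary increments, which has the following properties.
\begin{itemize}
\item[(i)] The function $x\mapsto x-\chi(x)$ is harmonic on $\I$.
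\item[(ii)] On the edges of $\I$, the gradient of each coordinate of $\chi$ is an $L^2(\IP)$-limit of gradients of bounded stationary functions.
\item[(iii)] The martingale $M_t=X_t-\chi(X_t)$ satisfies a quenched invariance principle. Its covariance matrix $\Sigma$ is given by
\[
\xi\cdot\Sigma\xi=\IE\Big[\sum_{y:\{0,y\}\in\I}\big(\xi\cdot(y-\chi(y))\big)^2\,\Big|\,0\in\I\Big].
\]
\end{itemize}
We claim that
\begin{equation}
\label{e_sublinear}
\max_{x\in\I\cap B(n)}|\chi(x)|=o(n)\qquad\text{a.s.}
\end{equation}
It suffices to treat the first coordinate $\chi_1$. Apply Lemma~\ref{l_sobolev}(a), with $z=0$ and $\delta=1$, to $\chi_1-\psi$, where $\psi$ is a bounded stationary function. By the ergodic theorem and (ii), we can choose $\psi$ so that $\limsup_n\|\nabla(\chi_1-\psi)\|$ is as small as we wish. Hence there are numbers $a_n$ such that
\begin{equation}
\label{e_L2}
\sum_{x\in\I\cap B(3n)}(\chi_1(x)-a_n)^2=o(n^{d+2}).
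\end{equation}
Now fix a rational $\delta\in(0,1)$. The boxes $Q_1$ with $z\in\delta\Z^d$ and $|z|\le1$ cover $B(n)$, and the corresponding boxes $Q_2$ lie in $B(3n)$. The function $f(x)=(x_1-nz_1)-(\chi_1(x)-a_n)$ is harmonic, and $\|f\|_{2,2}\le C\delta n+o(n)$ by \eqref{e_L2}. Lemma~\ref{l_sobolev}(c) then gives $\max_{\I\cap B(n)}|\chi_1-a_n|\le C\delta n+o(n)$. Since $\delta$ is arbitrary and $\chi_1(0)=0$, \eqref{e_sublinear} follows.

By \eqref{e_sublinear}, for each $\eps>0$ there is a finite $C_\eps$, depending on $\I$, such that $|X_t-M_t|\le\eps|M_t|+C_\eps$ for all $t$. So $X$ has the same scaling limit as $M$. Finally, suppose that $\xi\cdot\Sigma\xi=0$. By stationarity and connectedness, $\xi\cdot x=\xi\cdot\chi(x)$ for all $x\in\I$. Every point of $B(n)$ is within distance $o(n)$ of $\I$ by \eqref{e_Tmax}, so \eqref{e_sublinear} forces $\xi=0$.
\end{proof}

\section{Proof of Theorem~\ref{t_optimal}}
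\label{s_example}

Our animals will be almost horizontal surfaces, whose height varies by an amount of order $\log L$ over a distance $L$. A horizontal layer of width $L$ is then empty with a probability that is only polynomially small, and a vertical path has to go around such layers.

Let $L_j=2^{2^j}$ for $j\ge1$. Independently for each $j$, tile $\Z^{d-1}$ by cubes of side $L_j$, shifted by a uniform random vector, and call these the $j$-cubes. Give the $j$-cubes independent marks, uniform in $\{1,\dots,2^j\}$, and let $\xi_j(y)$ be the mark of the $j$-cube containing $y$. Put
\begin{align*}
H(y)&=\sum_{j\ge1}\big(\xi_j(y)-\xi_j(0)\big),\\
M(y)&=\sum_{j\ge1}2^j\,\1{y\text{ has a neighbour in another $j$-cube}}.
\end{align*}
Both sums have a.s.\ finitely many non-zero terms, and $H$ has stationary increments. The field $M$ is stationary, depends only on the tilings, and has a finite second moment. For neighbours $y,y'$ we have $|H(y')-H(y)|\le M(y)$.

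For $b\in\Z$, let $A_b$ be the subgraph of $\Z^d$ induced by the points $(y,t)$ for which $t$ lies between the minimum and the maximum of $b+H$ over $y$ and its neighbours. It is an animal, and each of its points satisfies $|t-b-H(y)|\le M(y)$. Define
\[
\nu=Z^{-1}\sum_{b\in\Z}\IP[A_b\in\cdot\,],\qquad Z=\sum_{b\in\Z}\IP[0\in A_b]\in[1,\infty).
\]
This measure is translation invariant. Edges of every direction occur in $A_b$ with positive probability, so \eqref{e_standing} holds.

We next bound $g$. For $x=(y,t)$,
\begin{equation}
\label{e_gex}
\nu(\A_0\cap\A_x)\le\IE\big[(1+2M(0))\,\1{|H(y)-t|\le M(0)+M(y)}\big].
\end{equation}
Let $|x|$ be large, and suppose first that $|y|\ge|x|^{1/2}$. Choose $j$ with $L_j\le|y|<L_{j+1}$. Then $0$ and $y$ lie in different $j$-cubes. Given the tilings, $H(y)$ thus takes each value with probability at most $2^{-j}$. So \eqref{e_gex} is at most $C2^{-j}\le C/\log|x|$. If $|y|<|x|^{1/2}$, then $|t|=|x|$ and $\IE|H(y)|\le C|x|^{1/2}$. The inequalities of Markov and Cauchy--Schwarz then bound \eqref{e_gex} by $C|x|^{-1/4}$. Hence $g(r)=O(1/\log r)$.

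Now take $j$ large, and put $L=L_j$, $n=\sqrt L$ and $F=\{y\in\Z^{d-1}:|y|\le L\}$. We let each animal of the Poisson process carry the tilings, the marks and the integer $b$ from which it was built. Its \emph{rank} is the largest $i$ such that the box $\{|y|\le L+1\}$ is not contained in one $i$-cube. The rank is at least $j$, and it equals a given $i>j$ with probability at most $CL/L_i$. For an animal of rank $i$, all points $(y,t)$ with $y\in F$ satisfy $|t-b|<2^{i+1}$.

The animals of rank larger than $j$ that meet $F\times[0,n]$ therefore have total measure at most
\[
\sum_{i>j}\frac{CL}{L_i}\big(n+1+2^{i+2}\big).
\]
This tends to zero as $j\to\infty$, because $L_{j+1}=L^2$. With probability tending to one, no such animal is present.

An animal of rank $j$ that meets $F\times\{t\}$ has $|b-t|<2^{j+1}$. These animals form a set of measure at most $2^{j+2}=4\log_2L$, and the sets obtained from different multiples $t$ of $2^{j+2}$ are disjoint. There are at least $c\sqrt L/\log L$ such multiples in $[n/3,2n/3]$. For each of them, independently, no animal of rank $j$ meets $F\times\{t\}$ with probability at least $\exp(-4u\log_2L)\ge L^{-6u}$.

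If $u<1/12$, it follows that with probability tending to one there is $t\in[n/3,2n/3]$ such that $\I^u$ misses $F\times\{t\}$. With probability tending to one we also have $|[0]|<n/3$ and $|[n\mathbf e_d]-n\mathbf e_d|<n/3$. On these events, every path in $\I^u$ from $[0]$ to $[n\mathbf e_d]$ contains a point $(y,t)$ with $|y|>L$. Consequently,
\[
\rho_u(0,n\mathbf e_d)\ge L-n/3\ge n^2/2 ,
\]
which proves the theorem. \qed

\end{document}
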